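\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[The growth of cyclotomic multiple zeta values]{The growth of motivic cyclotomic multiple zeta values at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne and Goncharov bounded the dimension of the space of weight $w$ cyclotomic multiple zeta values for $\mu_N$ by roughly $(\varphi(N)/2)^w$. We prove lower bounds that hold in all weights at once. For every $N\geq 3$ and every $w$, the motivic unit cyclotomic multiple zeta values span a space of dimension at least $(c\,\varphi(N))^w$, where $c>0$ is absolute. If $N$ is large and divisible by $2$ or $3$, then $c$ can be taken arbitrarily close to $1/2$. At these levels the exponential growth rate in the weight is therefore asymptotic to $\varphi(N)/2$. At prime levels it is not.
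\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq 3$, and let $\mu_N$ be the group of $N$-th roots of unity. A cyclotomic multiple zeta value for $\mu_N$, or of level $N$, is a sum
\[
\zeta\binom{k_1,\ldots,k_r}{\epsilon_1,\ldots,\epsilon_r}=\sum_{0<n_1<\cdots<n_r}\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad k_i\geq1,\ \epsilon_i\in\mu_N,\ (k_r,\epsilon_r)\neq(1,1).
\]
Its weight is $k_1+\cdots+k_r$. Following Li \cite{li}, we call it a \emph{unit} value if every $k_i$ is $1$. Write $\cH_w$ for the $\Q$-span of the motivic cyclotomic multiple zeta values of level $N$ and weight $w$, and $\cH^{(1)}_w$ for the span of the unit ones. Grothendieck's period conjecture predicts that these spaces have the same dimensions as the corresponding spaces of complex numbers.

Put $\varphi=\varphi(N)$, and let $\nu$ be the number of primes dividing $N$. Deligne and Goncharov \cite{DG} proved that
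\begin{equation}\label{upper}
\dim\cH_w\leq D_w\leq\Big(\frac{\varphi}{2}+\nu\Big)^w,\qquad \sum_{w\geq0}D_wt^w=\frac{1}{1-(\frac{\varphi}{2}+\nu)t+(\nu-1)t^2}.
\end{equation}
How far this is from the truth is a basic question about the motivic Galois action on the fundamental groupoid of $\mathbb{P}^1-\{0,\mu_N,\infty\}$. The action is faithful exactly when $\dim\cH_w=D_w$ for all $w$.

Faithfulness was proved by Deligne \cite{del} for $N=2,3,4,8$, by Brown \cite{brown} for $N=1$, and by Hirose \cite{hir} for all powers of $2$ and of $3$. Glanois \cite{gla} studied bases and descents at Deligne's levels, and Li \cite{li} showed that unit values span for $N=2,3,4$ and asked about general $N$. In the other direction, Goncharov \cite{gon} showed that faithfulness fails at every prime level $p\geq5$. Further results and computations in low weight are in \cite{zhao,hir}. The faithfulness proofs use $2$-adic or $3$-adic properties of these particular levels. For general $N$ we know of no earlier lower bound of the same exponential order as \eqref{upper}.

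Our first result is that \eqref{upper} has the right order at every level.

\begin{Thm}\label{all}
There is an absolute constant $c>0$ such that, for all $N\geq3$ and all $w\geq1$,
\[
\dim\cH^{(1)}_w\geq\big(c\,\varphi(N)\big)^w.
\]
\end{Thm}

The second result gives the sharp constant when $N$ is divisible by $2$ or $3$. This covers every cyclotomic field of large degree together with its full group of roots of unity, since that group has even order.

\begin{Thm}\label{sharp}
For every $0<\varepsilon<1$ there is an $N_0$ with the following property. If $N\geq N_0$ is divisible by $2$ or $3$, then for \emph{all} $w\geq1$,
\[
\Big((1-\varepsilon)\frac{\varphi(N)}{2}\Big)^w\leq\dim\cH^{(1)}_w\leq\dim\cH_w\leq\Big((1+\varepsilon)\frac{\varphi(N)}{2}\Big)^w.
\]
\end{Thm}

The point is that $N_0$ does not depend on $w$. The theorems therefore control the growth rate
\[
\gamma(N)=\limsup_{w\to\infty}\,(\dim\cH_w)^{1/w},
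\]
which is the level $N$ counterpart of the constant $1.3247\ldots$ in Zagier's dimension conjecture. They give
\[
\gamma(N)\asymp\varphi(N)\ \text{ for all }N\geq 3,\qquad \gamma(N)\sim\frac{\varphi(N)}{2}\ \text{ as }N\to\infty,\ \gcd(N,6)>1.
\]
The second statement is false along primes (Example \ref{prime}). The exact equality $\dim\cH_w=D_w$ fails at infinitely many even levels (Example \ref{even}), and we do not determine the levels at which it holds.

The proofs use only the weight one part of the Galois action, which deletes letters from words. We cut a long word into blocks and put a special letter at the head of each block. A suitable space of Galois derivations can delete only the special letters, and this forces the blocks to be deleted one after another. Independence in bounded weight then gives independence in every weight. This is done in Section \ref{main}. Theorem \ref{sharp} also needs a bounded weight estimate which survives when some letters are forbidden. We prove it in Section \ref{calc} by deforming one distribution relation.

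\section{Mixed Tate motives}

\subsection{Motivic cyclotomic multiple zeta values}
We recall what we need from \cite{DG,gla}. Let $\xi$ be a primitive $N$-th root of unity and $G=\Z/N\Z$. Let $\Gamma\subset\Q(\xi)^\times\otimes\Q$ be spanned by the elements $1-\xi^x$, $x\neq0$. The motivic iterated integrals $I^{\mathfrak m}(0;a_1,\ldots,a_w;1)$, $a_i\in\{0\}\cup\mu_N$, are periods of mixed Tate motives over $\Q(\xi)$ whose Kummer classes lie in $\Gamma$, and they span $\cH_w$. For a word $x=(x_1,\ldots,x_w)\in G^w$ put
\[
I^{\mathfrak m}(x)=I^{\mathfrak m}(0;\xi^{x_1},\ldots,\xi^{x_w};1).
\]
If $x_w\neq0$, this is a unit value up to sign. The other words reduce to these by shuffle regularization. So the $I^{\mathfrak m}(x)$ span $\cH_w^{(1)}$.

A linear form $\lambda$ on $\Gamma$ gives a function $f(x)=\lambda(1-\xi^x)$ on $G$, with $f(0)=0$. By Bass's theorem (see \cite[Th\'eor\`eme 6.8]{DG}), this identifies the dual of $\Gamma$ with the space $V$ of even functions $f:G\to\Q$ satisfying $f(0)=0$ and
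\begin{equation}\label{dist}
f(x)=\sum_{pu=x}f(u)\qquad\text{for all primes }p\mid N\text{ and all }0\neq x\in pG.
\end{equation}
Its dimension is $d=\varphi/2+\nu-1$. For $Z\subset G$, let $V_Z$ be the space of $f\in V$ supported in $Z$. Let $\ev_a$ be evaluation at $a\in G$.

\subsection{Motivic Galois action}
Each $f\in V$ defines a derivation $\cH_w\to\cH_{w-1}$. By Goncharov's coaction formula \cite{gon2,gla}, it sends $I^{\mathfrak m}(x)$ to $I^{\mathfrak m}(\partial_fx)$, where
\begin{equation}\label{der}
\partial_f(x_1,\ldots,x_w)=\sum_{i=1}^w\big(f(x_i-x_{i+1})-f(x_i-x_{i-1})\big)\,(x_1,\ldots,\widehat{x_i},\ldots,x_w).
\end{equation}
Here $x_{w+1}=0$, and $x_0=*$ is a formal symbol with $f(x_1-*)=0$.

\begin{Def}
The \emph{symbol} of $x\in G^w$ is the linear form
\[
\sigma(x):V^{\otimes w}\to\Q,\qquad f_1\otimes\cdots\otimes f_w\mapsto\partial_{f_1}\cdots\partial_{f_w}x.
\]
For $a\in G$, define $\sigma_a(x)$ in the same way with $x_0=a$ in \eqref{der}. Put $\sigma_*=\sigma$. Let $s_w$ be the dimension of the span of all $\sigma(x)$, $x\in G^w$.
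\end{Def}

The symbol of $x$ depends linearly on $I^{\mathfrak m}(x)$. By \eqref{der}, a symbol of length $w+1$ is a sum of tensors of a symbol of length $w$ with a linear form on $V$. Hence
\begin{equation}\label{basic}
\dim\cH_w^{(1)}\geq s_w,\qquad s_{w+1}\leq d\,s_w.
\end{equation}
Also $s_w\geq1$, because $\sigma(a,\ldots,a)=\ev_a^{\otimes w}$.

We use freely that $\varphi\gg N/\log\log N$, that $\nu=o(\log N)$, and that $N$ has $N^{o(1)}$ divisors.

\section{Main results}\label{main}

We first show how to join blocks, then construct the special letters, and finally prove the two theorems.

\begin{lem}\label{glue}
Let $Z=-Z\subset G$ and $r\geq0$. Let $x$ be the concatenation of blocks $(a_j,b_j)\in G\times G^r$, $1\leq j\leq m$. Suppose that:
\begin{enumerate}
\item[(i)] no letter of any $b_j$ lies in $Z$;
\item[(ii)] no two letters at different positions, in the same block or in consecutive blocks, have their difference in $Z$.
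\end{enumerate}
Then on $(V_Z\otimes V^{\otimes r})^{\otimes m}$ we have
\[
\sigma(x)=\bigotimes_{j=1}^m\big(\ev_{a_j}\otimes\sigma_{a_j}(b_j)\big).
\]
\end{lem}

\begin{proof}
Let $g\in V_Z$ and $f_1,\ldots,f_r\in V$. Then $\partial_{f_1}\cdots\partial_{f_r}x$ is a sum of multiples of subwords $x'$, one for each set of $r$ deleted positions. Two neighbouring letters of $x'$ were at distance at most $r+1$ in $x$. So they come from the same block or from consecutive blocks, and $g$ vanishes on their difference by (ii). Thus $\partial_g$ can only delete the last letter $z$ of $x'$, and it does so with coefficient $g(z)$.

The letter $z$ belongs to the last block. By (i), $g(z)=0$ unless the deleted positions are exactly those of $b_m$. That subword has coefficient $\sigma_{a_m}(b_m)(f_1\otimes\cdots\otimes f_r)$. Hence
\[
\partial_g\partial_{f_1}\cdots\partial_{f_r}x=g(a_m)\,\sigma_{a_m}(b_m)(f_1\otimes\cdots\otimes f_r)\cdot(a_1,b_1,\ldots,a_{m-1},b_{m-1}).
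\]
The lemma follows by induction on $m$.
\end{proof}

To apply the lemma we need a small set $Z$ for which $V_Z$ is large, in spite of the relations \eqref{dist}. The construction depends on the size of
\[
L=\sum_{p\mid N}\frac1p.
\]

\begin{lem}\label{mark}
Let $N\to\infty$ along a sequence on which $L$ is bounded or tends to infinity. Let $S=G$, or let $S=1+\ell G$ with a fixed $\ell\in\{2,3\}$ dividing every $N$ in the sequence. There is a $\kappa>0$ with the following property. For each fixed $0<\eta\leq1/50$ and all large $N$ in the sequence, there are sets $Z=-Z\subset G$ and $J\subset S$ such that:
\begin{enumerate}
\item[(a)] $|Z|\leq\eta N$ and $|J|\geq\kappa\eta\varphi$;
\item[(b)] the forms $\ev_a$, $a\in J$, are linearly independent on $V_Z$;
\item[(c)] for each $a\in J$, at least $|J|/4$ elements $a'\in J$ satisfy $a-a'\notin Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with two observations. The first is
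\begin{equation}\label{onS}
\dim\{f\in V: f|_S=0\}=o(\varphi).
\end{equation}
This is trivial for $S=G$. If $S=1+\ell G$, such an $f$ vanishes outside $\ell G$ because it is even. By \eqref{dist} it then vanishes at all elements of order divisible by $\ell$, and it satisfies $f(\ell x)=f(x)$ at the others. So it suffices to count the orbits of multiplication by $\ell$ on the latter. At most $N^{1/2+o(1)}$ elements have order at most $\sqrt N$, and the remaining orbits have length $\gg\log N$. This proves \eqref{onS}.

Second, call a function on $\Z/n\Z$ \emph{primitive} if it is supported on the units and has sum zero on each fibre of multiplication by $p$, for every prime $p\mid n$. Over $\C$, the primitive Dirichlet characters modulo $n$ are a basis of these functions. Their number is
\[
\varphi^*(n)=\prod_{p^e\parallel n}\big(\varphi(p^e)-\varphi(p^{e-1})\big).
\]
By M\"obius inversion, the sum of $\chi(-1)$ over the primitive $\chi$ has absolute value at most $2$. So at most $\varphi^*(n)/2+1$ of them are even. If $n\mid N$ and $n\not\equiv2\pmod 4$, the product formula gives $\varphi^*(n)\geq n\exp(-4L)$.

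\smallskip
\emph{Case 1: $L$ is bounded.} Let $q^e$ be the largest prime power dividing $N$. Put $n=q$ if $e=1$, and $n=q^{e-1}$ otherwise. Then $n\to\infty$. Put $\beta=\eta n/8$, let $I$ be the set of integers in $(\beta,3\beta/2)$, and define
\[
Z=\{x\in G:\ x\bmod n\in I\cup-I\cup2I\cup-2I\}.
\]
For large $N$ we have $|Z|\leq\eta N$.

Consider the primitive functions on $\Z/q^e\Z$ supported over $I$. Their dimension is $|I|-1$ if $e=1$, and otherwise it is $q-1$ times the number of elements of $I$ prime to $q$. In both cases it is at least $\eta q^e/100$ for large $N$. Put $N'=N/2$ if $N\equiv2\pmod4$, and $N'=N$ otherwise. Tensor these functions with the primitive functions modulo $N'/q^e$, and take even parts. Since $I$ and $-I$ are disjoint modulo $n$, we obtain a space of even primitive functions $g$ on $\Z/N'\Z$, supported over $\pm I$, of dimension at least $\eta N'\exp(-4L)/100$.

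If $N'=N$, these functions lie in $V_Z$. Otherwise write $G=\Z/2\Z\times\Z/N'\Z$ and put
\[
f(0,x)=g(x/2),\qquad f(1,x)=g(x)-g(x/2).
\]
Then $f(0,2x)=f(0,x)+f(1,x)$, and the relations at odd primes hold because $g$ is primitive. So $g\mapsto f$ is an injection into $V_Z$.

Thus $\dim V_Z\gg\eta\varphi$, with a constant depending only on the bound for $L$. By \eqref{onS}, some subset of $S\cap Z$ of size $\gg\eta\varphi$ satisfies (b). At least a quarter of it lies over one of the four sets $\pm I,\pm2I$; call this part $J$. A difference of two elements of $J$ has a residue modulo $n$ of absolute value less than $\beta$, so it is not in $Z$. This gives (c).

\smallskip
\emph{Case 2: $L\to\infty$.} Let $\omega(x)$ be the number of primes $p\mid N$ with $x\in pG$. Put $\alpha=\eta/2$, and let $z$ be the point where the standard normal distribution function equals $\alpha$. Define
\[
Z=\{x\in G:\ \omega(x)\leq L+z\sqrt L\}.
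\]
For $x$ uniform in $G$, the events $x\in pG$ are independent, with probabilities $1/p$. The central limit theorem gives $|Z|\sim\alpha N$.

If $x$ has order $n$, then $\omega(x)$ is the number of primes dividing $N/n$. Thus $G\setminus Z$ is a union of subgroups. Let $\mathcal N$ be the set of orders of its elements. Suppose that $f\in V$ vanishes at all elements whose order is a proper divisor of $n$. If $n$ is not prime, \eqref{dist} shows that $f$ is primitive on the subgroup of order $n$. So the possible restrictions to this subgroup form a space of dimension at most $\varphi^*(n)/2+1$. For prime $n$ the same bound follows from evenness. Going through $\mathcal N$ in increasing order, we find
\[
\dim V_Z\geq d-\sum_{n\in\mathcal N}\Big(\frac{\varphi^*(n)}2+1\Big).
\]
The weights $\varphi^*(n)/\varphi$ form a product probability measure on the divisors of $N$. For this measure, the event $p\mid N/n$ has probability $1/p+O(p^{-2})$. A second use of the central limit theorem gives
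\begin{equation}\label{VZ}
\dim V_Z\geq(\alpha/2-o(1))\varphi.
\end{equation}

To obtain (c), we choose $J$ inside a product set of the kind used for bases of the universal distribution \cite{kub}. For $p^e\parallel N$, form $T_p\subset\Z/p^e\Z$ by removing one nonzero element from each fibre of multiplication by $p$. If $S\neq G$, make an exception at $\ell$ and let $T_\ell$ be the set of units. Then $T=\prod_pT_p\subset G$ has $\varphi$ elements.

We claim that the $f\in V$ vanishing on $T$ form a space of dimension $o(\varphi)$. At the cost of $\nu$ linear conditions, assume that \eqref{dist} also holds at $x=0$. Take $x\in S\cup-S$ with $x_p\notin T_p$ for some $p$. Then
\[
f(x)=f(px)-\sum_{u\neq0,\ pu=0}f(x+u),
\]
and all arguments lie in $S\cup-S$. The element $px$ has smaller order than $x$. Each $x+u$ has order dividing that of $x$, and has fewer coordinates outside the sets $T_p$. By induction $f|_S=0$, and the claim follows from \eqref{onS}.

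By the claim and \eqref{VZ}, some subset of $T\cap Z$ of size $(\alpha/2-o(1))\varphi$ satisfies (b). Choose a part $J_1$ of it, contained in $S$ or in $-S$, with $|J_1|\geq\alpha\varphi/5$.

Let $x,x'$ be independent and uniform in $T$. The events $x\in pG$, $x'\in pG$ and $x-x'\in pG$ each have probability $1/p+O(p^{-2})$. Any two of them occur together with probability $O(p^{-2})$, and different primes are independent. So $\omega(x),\omega(x'),\omega(x-x')$ have means and variances $L+O(1)$ and covariances $O(1)$. By the central limit theorem in dimension three, the number of pairs in $T^2$ with $x,x',x-x'\in Z$ is
\[
(\alpha^3+o(1))\varphi^2\leq26\alpha|J_1|^2\leq|J_1|^2/2.
\]

Call $a,a'$ compatible if $a-a'\notin Z$. At least $|J_1|^2/2$ ordered pairs in $J_1$ are compatible. Repeatedly remove an element that is compatible with fewer than $|J_1|/4$ of the remaining elements. Each removal destroys fewer than $|J_1|/2$ compatible ordered pairs, so the process stops at a nonempty set $J$. This set satisfies (c), and $|J|\geq|J_1|/4$. If $J\not\subset S$, replace it by $-J$.
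\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Suppose that $\inf_w s_w^{1/w}/\varphi$ tends to zero along a sequence of levels. Since $s_w\geq1$, these levels tend to infinity. Pass to a subsequence to which Lemma \ref{mark} applies, and take $S=G$ and $\eta=1/50$.

By (c), at least $(|J|/4)^w$ words $(a_1,\ldots,a_w)\in J^w$ satisfy $a_j-a_{j+1}\notin Z$ for all $j$. By Lemma \ref{glue} with $r=0$, their symbols restrict to $\ev_{a_1}\otimes\cdots\otimes\ev_{a_w}$ on $V_Z^{\otimes w}$. These are independent by (b). So $s_w\geq(\kappa\varphi/200)^w$ for every $w$, a contradiction. The theorem follows from \eqref{basic}.
\end{proof}

For Theorem \ref{sharp} we use long blocks, so that the special letters are rare. The next proposition supplies them. It is proved in Section \ref{calc}.

\begin{prop}\label{block}
There is an absolute constant $C_0$ with the following property. Fix $r\geq1$ and $\ell\in\{2,3\}$, let $\ell\mid N$, and put $S=1+\ell G$. Let $a\in S\cup\{*\}$, let $E,Z\subset G$ each have at most $\eta N$ elements, and put
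\[
Y=\{b\in S^r:\ b_i\notin E\text{ for all }i,\ \ b_i-b_j\notin Z\text{ for all }i\neq j\}.
\]
Then the forms $\sigma_a(b)$, $b\in Y$, span a space of dimension at least
\[
\big(1-C_0r^2\sqrt\eta-o(1)\big)(\varphi/2)^r.
\]
The term $o(1)$ tends to zero as $N\to\infty$, uniformly in $a,E,Z,\eta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound follows from \eqref{upper}. For the lower bound it suffices, by passing to subsequences, to treat a sequence as in Lemma \ref{mark} with $S=1+\ell G$. We may assume $\kappa\leq1$.

Fix $r\geq1$ and put $\eta=c_1r^{-5}$. Here the absolute constant $0<c_1\leq1/50$ is chosen so that $C_0r^2\sqrt{12r\eta}\leq1/4$. Take $Z$ and $J$ from Lemma \ref{mark}, and put
\[
U=\Big\{x\in G:\ \#\{a\in J: a-x\in Z\}>\frac{|J|}{8r}\Big\}.
\]
Counting the pairs $(a,x)$ gives $|U|\leq8r|Z|$.

We build words as in Lemma \ref{glue} one block at a time, with every $a_j$ in $J$ and all other letters outside $U$. Suppose the last block chosen is $(a',b')$. By (c) and the definition of $U$, at least
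\[
\frac{|J|}4-r\,\frac{|J|}{8r}=\frac{|J|}8
\]
elements $a\in J$ satisfy $a-x\notin Z$ for every letter $x$ of $(a',b')$. For each such $a$ put
\[
E=Z\cup U\cup(a+Z)\cup(a'+Z)\cup\bigcup_{i=1}^r(b'_i+Z).
\]
For the first block, omit everything involving $(a',b')$. We have $|E|\leq12r\eta N$. So for large $N$, Proposition \ref{block} gives at least $\frac12(\varphi/2)^r$ words $b\in Y$ with independent $\sigma_a(b)$. Appending $(a,b)$ preserves the conditions of Lemma \ref{glue}. By (b), the forms $\ev_a\otimes\sigma_a(b)$ of all these continuations of a given word are independent on $V_Z\otimes V^{\otimes r}$.

Since Proposition \ref{block} is uniform, the required size of $N$ does not depend on the blocks already chosen or on their number. Lemma \ref{glue} and induction on $m$ give
\[
s_{m(r+1)}\geq\Big(\frac{|J|}{16}\Big(\frac\varphi2\Big)^r\Big)^m\geq\theta^m\Big(\frac\varphi2\Big)^{m(r+1)}\quad\text{for all }m,\qquad\theta=\frac{\kappa c_1}{8r^5}.
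\]
For $w>r$, take $m=\lceil w/(r+1)\rceil\leq2w/(r+1)$. For large $N$ we have $(\varphi/2d)^r\geq1/2$, so \eqref{basic} gives
\[
s_w\geq\tfrac12\,\theta^m(\varphi/2)^w\geq\Big((\theta/2)^{2/(r+1)}\,\frac\varphi2\Big)^w.
\]
As $\kappa$ does not depend on $r$, we can choose $r$ with $(\theta/2)^{2/(r+1)}\geq1-\varepsilon$. The finitely many weights $w\leq r$ are covered by Proposition \ref{block} with $a=*$ and $E=Z=\emptyset$.
\end{proof}

\section{Calculations in bounded weight}\label{calc}

This section proves Proposition \ref{block} and ends with two examples. Deligne \cite{del} and Hirose \cite{hir} also take all letters from one residue class, so that differences of letters have lower level. They then reduce modulo $\ell$. We instead insert a complex parameter $t$ in the distribution relation at $\ell$. At $t=0$ the symbol is a single tensor. Jensen's inequality carries information from $t=0$ to the average over $|t|=1$, as in Herman's subharmonicity argument \cite{her}. A comparison of moments, in the style of L\"uck's approximation theorem \cite{luck}, then shows that $t=1$ behaves like the average.

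Give $\C^G$ its standard Hermitian product. For a prime $p\mid N$ put
\[
(p_*f)(x)=\sum_{pu=x}f(u),\qquad(p^*f)(x)=f(px).
\]
These operators are adjoint. Let $Q_p=p^{-1}p_*p^*$, which is multiplication by the indicator function of $pG$. Put
\[
\rho=p^{-1/2},\qquad P_p=\rho\,p_*,\qquad R_p=P_p-\rho\,Q_p.
\]
Let $\Pi_p$ be the orthogonal projection onto $\ker R_p$. This kernel consists of the functions satisfying \eqref{dist} at $p$, including at $x=0$. By the Chinese remainder theorem, the operators attached to $p$ and their adjoints commute with those attached to any other prime. They also commute with the projection $\Pi_+$ onto even functions. For a set $\cP$ of primes dividing $N$, put $\Pi_\cP=\prod_{p\in\cP}\Pi_p$.

\begin{lem}\label{proj}
\begin{enumerate}
\item[(i)] The nonzero eigenvalues of $R_p^*R_p$ lie in $[(1-\rho)^2,(1+\rho)^2]$, which is contained in $[1/12,4]$.
\item[(ii)] The rank of $\Pi_\cP$ is $N\prod_{p\in\cP}(1-1/p)$.
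\item[(iii)] For $E\subset G$, the diagonal entries of $\Pi_\cP$ satisfy
\[
\sum_{x\in E}\Pi_\cP(x,x)\ll\sqrt{|E|/N}\,\operatorname{rank}\Pi_\cP,
\]
with an absolute implied constant.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The image of $R_p$ lies in $\C^{pG}$, and both $P_p^*$ and $Q_p$ are isometric on $\C^{pG}$. So $(1-\rho)\|g\|\leq\|R_p^*g\|\leq(1+\rho)\|g\|$ for $g\in\C^{pG}$. This proves (i), and shows that the image of $R_p$ is all of $\C^{pG}$.

(ii) For $p\notin\cP$, the operator $R_p$ therefore maps the image of $\Pi_\cP$ onto the image of $\Pi_\cP Q_p$. The latter is the corresponding space at level $N/p$. Now use induction on $|\cP|$.

(iii) We have $\|R_pf\|^2\geq(1-\rho)\|P_pf\|^2-\rho\|Q_pf\|^2$, and $1-\Pi_p\geq(1+\rho)^{-2}R_p^*R_p$ by (i). Since $(1-\rho)(1+\rho)^{-2}\geq1-3\rho$, it follows that
\[
0\leq\Pi_p\leq M_p:=1-(1-3\rho)P_p^*P_p+\rho\,Q_p.
\]
Operators for different primes commute, so $\Pi_\cP\leq\prod_{p\in\cP}M_p$. The operator $P_p^*P_p$ averages over the $p$-torsion of $G$. Hence $M_p$ acts only on the $p$-primary coordinate, and
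\[
\Pi_\cP(x,x)\leq\prod_{p\in\cP}\Big(1-\frac1p\Big)\prod_{p\in\cP}\big(1+6p^{-3/2}+2p^{-1/2}1_{pG}(x)\big).
\]
The mean square of the second product over $G$ is $\prod_p(1+O(p^{-3/2}))=O(1)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Let $\cP$ be the set of primes dividing $N$ other than $\ell$. Let $W$ be the image of $\Pi=\Pi_+\Pi_\cP$, so that $\dim W\leq2\varphi$. Put
\[
W_t=\{f\in W:\ (Q_\ell-t\ell_*)f=0\}.
\]
Each $Q_\ell-t\ell_*$ maps $W$ into $Q_\ell W$, and it is onto for $t=0$. So $\dim W_0\leq\dim W_1$. The conditions defining $W_1$ and $V_\C=V\otimes\C$ differ only at the origin. Thus
\begin{equation}\label{dims}
\dim W_0\leq d+1,\qquad\dim(V_\C\cap W_1)\geq d-\nu.
\end{equation}

Regard $F\in V^{\otimes r}$ as a function on $G^r$. Expanding \eqref{der} gives
\[
\sigma_a(b)(F)=(\cS F)(b):=\sum_j\pm F(g_jb+c_j),\qquad c_j\in G^r,
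\]
with at most $2^rr!$ terms. A term records an order of deletion and, for each letter, one of its two neighbours at the moment it is deleted. The arguments of $F$ are the differences between the letters and these neighbours. Each neighbour is an endpoint or is deleted later. So $g_j\in GL_r(\Z)$, and $g_j$ lies in a finite set depending only on $r$. We use the same formula to define $\cS$ on all of $\C^{G^r}$.

One term of $(\cS F)(b)$ is $F(b)$. If $b\in S^r$, every other term has an argument in $S-S=\ell G$.

Let a superscript $(i)$ denote the action on the $i$-th variable, and put
\[
\widetilde A(t)F=\Big(1_Y\,\cS F,\ (Q_\ell-t\ell_*)^{(1)}F,\ \ldots,\ (Q_\ell-t\ell_*)^{(r)}F\Big).
\]
For $|t|\leq1$, its norm is at most a constant $C\geq1$ depending only on $r$. Let $A(t)$ be its restriction to $X=W^{\otimes r}$. An element of $(V_\C\cap W_1)^{\otimes r}$ killed by all $\sigma_a(b)$, $b\in Y$, lies in $\ker A(1)$. By \eqref{dims}, it suffices to prove
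\begin{equation}\label{goal}
\dim\ker A(1)\leq O\big(r^2\sqrt\eta\,\varphi\,(d+1)^{r-1}\big)+o(\varphi^r),
\end{equation}
with an absolute constant in the first term.

\smallskip
\emph{Step 1: the point $t=0$.} Put $X_0=W_0^{\otimes r}$. An element $F_0\in X_0$ is even in each variable, and vanishes when some variable lies in $\ell G$. Since $\ell$ is $2$ or $3$, the complement of $\ell G$ is $S\cup-S$. Therefore
\[
\cS F_0=F_0\ \text{ on }S^r,\qquad\|F_0\|^2=(\ell-1)^r\|1_{S^r}F_0\|^2.
\]
For $x\in S$ put $\pi(x)=(\ell-1)\Pi(x,x)\leq2\Pi_\cP(x,x)$. The projection onto $W_0$ is $(1-Q_\ell)\Pi$, so $\sum_{x\in S}\pi(x)=\dim W_0$. The Hermitian form $(\ell-1)^r\|1_{S^r\setminus Y}F_0\|^2$ on $X_0$ has trace
\[
\tau=\sum_{b\in S^r\setminus Y}\pi(b_1)\cdots\pi(b_r).
\]
The set $Y$ is defined by $r^2$ conditions. Once the other variables are fixed, each condition excludes at most $\eta N$ values of one variable. Lemma \ref{proj}(iii) and \eqref{dims} give
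\[
\tau\ll r^2\sqrt\eta\,\varphi\,(d+1)^{r-1}.
\]

There is a subspace $X_0'\subset X_0$, of codimension at most $2\tau$, on which this form is at most $\|F_0\|^2/2$. On $X_0'$ we have $\|F_0\|^2\leq2^{r+1}\|1_Y\cS F_0\|^2$. Let $X_1$ be the orthogonal complement of $X_0$ in $X$, and put $X'=X_0'\oplus X_1$. For $F=F_0+F_1\in X'$ we have
\[
\|F_1\|^2\leq\sum_i\|Q_\ell^{(i)}F\|^2\leq\|A(0)F\|^2,\qquad\|1_Y\cS F_0\|\leq\|A(0)F\|+C\|F_1\|.
\]
Hence $A(0)|_{X'}$ has a left inverse $B$ of norm at most a constant $C'\geq1$ depending only on $r$.

\smallskip
\emph{Step 2: the average over the circle.} The function $\det(BA(t)|_{X'})$ is a polynomial in $t$ with value $1$ at $t=0$. By Jensen's inequality, the mean of the logarithm of its absolute value over $|t|=1$ is nonnegative.

For $0<\delta<1$, let $n_\delta(t)$ be the number of singular values of $A(t)|_{X'}$ that are at most $\delta$. The determinant has absolute value at most $(CC')^{\dim X}\delta^{n_\delta(t)}$. So the mean of $n_\delta$ is at most $\dim X\cdot\log(CC')/\log(1/\delta)$. By the min-max principle, $A(t)$ has at most $n_\delta(t)+2\tau$ singular values that are at most $\delta$.

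For $k\geq1$ and $|t|=1$ put
\[
m_k(t)=\operatorname{tr}_X\big(1-C^{-2}A(t)^*A(t)\big)^k.
\]
Then $\dim\ker A(1)\leq m_k(1)$, and
\begin{equation}\label{mean}
\int_0^1m_k(e^{2\pi iu})\,du\leq2\tau+(2\varphi)^r\Big(\frac{\log(CC')}{\log(1/\delta)}+\Big(1-\frac{\delta^2}{C^2}\Big)^k\Big).
\end{equation}

\smallskip
\emph{Step 3: the point $t=1$.} We show that, for fixed $k$, the number $m_k(1)$ differs from the mean of $m_k$ by $o(\varphi^r)$. As a trace on $\C^{G^r}$,
\begin{equation}\label{trace}
m_k(t)=\operatorname{tr}\Big(\Pi^{\otimes r}\big(1-C^{-2}\widetilde A(t)^*\widetilde A(t)\big)\Big)^k,
\end{equation}
where all factors have norm at most $1$.

We first replace $\Pi$ by a simpler operator. Put $y=\log N/(\log\log N)^3$ and $\cP'=\{p\in\cP:p\leq y\}$. Mertens' theorem gives
\[
\sum_{p\mid N,\ p>y}\frac1p\leq\sum_{y<p\leq\log N}\frac1p+\frac{\nu}{\log N}=o(1).
\]
By Lemma \ref{proj}(ii), the projection $\Pi'=\Pi_+\Pi_{\cP'}$ has rank $O(\varphi)$, and $\Pi'-\Pi$ has rank $o(\varphi)$. So replacing $\Pi$ by $\Pi'$ changes \eqref{trace} by $o(\varphi^r)$. Next put
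\[
\Pi''=\Pi_+\Big(1-\frac1{4y}\sum_{p\in\cP'}R_p^*R_p\Big)^K,\qquad K=\lceil48\,y\log\log N\rceil.
\]
By Lemma \ref{proj}(i) and commutativity, $\|\Pi''\|\leq1$ and $\|\Pi''-\Pi'\|\leq1/\log N$. So replacing $\Pi'$ by $\Pi''$ changes \eqref{trace} by $O(N^r/\log N)=o(\varphi^r)$. Note that $y^{O(K)}=N^{o(1)}$.

After these replacements, and with $\bar t=t^{-1}$, the trace is a Laurent polynomial in $t$. Expand it using $R_p^*R_p=p^{-1}(p^*-Q_p)(p_*-Q_p)$. There are $N^{o(1)}$ terms, with bounded coefficients. Each is a power $t^j$ times the trace of a product of $O(K)$ operators of the following kinds:
\begin{itemize}
\item multiplication by an indicator function;
\item composition with $u\mapsto gu+c$, where $g$ lies in a fixed finite subset of $GL_r(\Z)$;
\item $p^*$ or $p_*$ in one variable, with $p\leq y$.
\end{itemize}
Since $\ell\notin\cP'$, the exponent $j$ is the number of factors $\ell_*$ minus the number of factors $\ell^*$.

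Each of these operators has a matrix of zeros and ones, with at most $y$ ones in a row. Its $(u,u')$ entry vanishes unless
\[
nu'=(ng)u+c
\]
for a certain integer $n\geq1$, a matrix $g\in GL_r(\Q)$ with $ng$ integral, and $c\in G^r$. For the first two kinds, $n=1$ and $\det g=\pm1$. For $p^*$ we take $(n,g)=(1,\Lambda)$, and for $p_*$ we take $(n,g)=(p,\Lambda^{-1})$, where $\Lambda$ multiplies the relevant coordinate by $p$.

The trace of a product counts closed chains of nonzero entries. Composing the equations above, we see that the starting point $u$ of such a chain satisfies
\[
n(g-1)u=c.
\]
Now $n$ and $g$ denote the products over all factors, and $c$ does not depend on the chain. The integer matrix $n(g-1)$ has entries of size at most $N^{o(1)}$. The $\ell$-adic valuation of $\det g$ is $-j$, so this matrix is nonzero when $j\neq0$. In that case there are at most $N^{r-1+o(1)}$ starting points, and each starts at most $y^{O(K)}$ chains.

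Thus all terms with $j\neq0$ together contribute at most $N^{r-1+o(1)}=o(\varphi^r)$. This proves the assertion of Step 3. None of the estimates depends on $a$ or $Y$.

\smallskip
It follows that $\dim\ker A(1)$ is at most the right side of \eqref{mean} plus $o(\varphi^r)$. Choose $\delta$ small, then $k$ large, and then $N$ large. This gives $\dim\ker A(1)\leq2\tau+o(\varphi^r)$, which is \eqref{goal}.
\end{proof}

\begin{ex}\label{prime}
Let $N=p$ be an odd prime. Then
\[
\frac{p-1}{4}\leq\gamma(p)\leq\Big(\sqrt{\frac5{24}}+o(1)\Big)p.
\]
Since $\sqrt{5/24}<1/2$, the divisibility hypothesis in Theorem \ref{sharp} cannot be dropped.

Here $V$ consists of all even functions vanishing at $0$. For the lower bound, apply Lemma \ref{glue} with $r=0$ to words with letters in $J=\{x:p/4<x<p/2\}$, taking $Z=J\cup-J$.

The upper bound comes from Goncharov's weight two relations \cite{gon}. The antisymmetric part of $\sigma(x,y)$ is proportional to
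\begin{equation}\label{tri}
\ev_x\wedge\ev_y+\ev_y\wedge\ev_{x-y}+\ev_{x-y}\wedge\ev_x.
\end{equation}
Up to sign this depends only on $\{\pm x,\pm y,\pm(x-y)\}$, which takes $p^2/12+O(p)$ values. Adding the symmetric tensors gives $s_2\leq5p^2/24+O(p)$.

Let $\mathcal U$ be the enveloping algebra of the image of the motivic Lie algebra. It is the graded dual of $\bigoplus_w\cH_w$ modulo $(2\pi i)^{\mathfrak m}$, and $\dim\cH_w\leq\sum_{j\leq w}\dim\mathcal U_j$ (see \cite[Section 2]{gla}). It is generated by $d=(p-1)/2$ elements in each positive degree. The products of two degree one elements span a space of dimension $s_2$. So the Hilbert series of the subalgebra generated in degree one is bounded coefficientwise by $h(t)=(1+dt)/(1-s_2t^2)$. The Hilbert series of $\mathcal U$ then converges at any $0<t<s_2^{-1/2}$ with $h(t)\,dt^2/(1-t)<1$. For fixed $\varepsilon>0$ and large $p$, this holds at $1/t=(1+\varepsilon)\sqrt{5/24}\,p$.
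\end{ex}

\begin{ex}\label{even}
Let $N=2p$ with $p\equiv1\pmod8$ prime, and write $G=\Z/2\Z\times\Z/p\Z$. Define $f(0,x)=\big(\frac xp\big)$ and $g(0,x)=1$ for $x\neq0$, and let $f$ and $g$ vanish elsewhere. Both lie in $V$, because $-1$ and $2$ are squares modulo $p$.

The nonzero tensor $f\wedge g$ is killed by every form \eqref{tri}. Indeed, if $x,y,x-y$ all have order $p$, the three terms cancel, and otherwise each term is zero. On the other hand, the motivic Lie algebra is free, so some weight two period of the ambient category pairs nontrivially with $f\wedge g$. Hence $\dim\cH_2<D_2$. For a fuller study of weight two, see \cite{hir}.
\end{ex}

\end{document}
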